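# A direct proof of the codimension five bound for minimizing biharmonic maps into spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $n\ge5$ and $k\ge4$, a theorem of Hong and Wang states that the singular set of a minimizing biharmonic map from $\Omega\subset\mathbb R^n$ into $S^k$ has Hausdorff dimension at most $n-5$, and is discrete when $n=5$. We give a short self-contained proof. It consists of four direct estimates on the given map and a covering by cubes. No compactness argument, reverse Hölder inequality, tangent map or dimension reduction is used.

## 1. Introduction

Let $n\ge5$ and $k\ge4$, let $\Omega$ be a bounded domain in $\mathbb R^n$, and write $W^{2,2}(\Omega,S^k)$ for the set of $u\in W^{2,2}(\Omega,\mathbb R^{k+1})$ with $|u|=1$ almost everywhere. The hessian energy of such a map is
$$\mathbb H(u)=\int_\Omega|\Delta u|^2\,dx .$$
We call $u$ a *minimizing biharmonic map* if $\mathbb H(u)\le\mathbb H(w)$ whenever $w\in W^{2,2}(\Omega,S^k)$ and $w-u\in W^{2,2}_0$. Its singular set $\mathcal S(u)$ is the complement in $\Omega$ of the largest open set on which $u$ is smooth.

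Chang-Wang-Yang [CWY] proved that $\mathcal H^{n-4}(\mathcal S(u))=0$ for stationary biharmonic maps into spheres, and Wang [W2] extended this to compact targets. For minimizers, Hong-Wang [HW] gained one dimension.

**Theorem A** ([HW]). *Let $n\ge5$, $k\ge4$, and let $u\in W^{2,2}(\Omega,S^k)$ be a minimizing biharmonic map. If $n=5$, then $\mathcal S(u)$ has no accumulation point in $\Omega$. If $n\ge6$, then $\dim_{\mathcal H}\mathcal S(u)\le n-5$.*

The proof in [HW] starts from a Caccioppoli inequality. It continues with a reverse Hölder inequality, a blow-up proof of energy decay, and the strong $W^{2,2}$-compactness of minimizers. The monotonicity formula of [CWY] then gives minimizing tangent maps, to which Federer's dimension reduction is applied. Scheven [Sc] treated all compact targets, obtaining strong compactness from an analysis of defect measures. Breiner-Lamm [BL] and Guo-Jiang-Xiang-Zheng [GJXZ] proved finer results by quantitative stratification, building on Scheven's compactness theorem. All these proofs study limits of sequences of minimizers, which suggests the question:

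*Can Theorem A be obtained from estimates on the map $u$ alone?*

We show that it can. At a singular point $x$, the quadratic form
$$h\mapsto r^{2-n}\int_{B_r(x)}|h\cdot\nabla u|^2$$
has five eigenvalues bounded away from zero, uniformly in $r$. On the other hand, the radial derivative of $u$ about any point is small at small scales. Since $(z-x)\cdot\nabla u$ is the difference of the radial derivatives about $x$ and $z$, a point $z$ for which both are small must lie close to an $(n-5)$-plane through $x$. This gives both assertions of the theorem.

Several ingredients are known, and we prove them in the form needed.

- Lemma 2.1 is the Caccioppoli inequality of [HW]. It rests on the averaged projections of Hardt-Lin and Hardt-Kinderlehrer-Lin [HL], [HKL], and on hole filling (see [G]).
- The conservation law in (3.1) goes back to Strzelecki [St] and Wang [W1].
- The integral in Lemma 3.3 is a term of the monotonicity formula of [CWY] (see also [A]). We bound it by the same radial variation, written in cylindrical coordinates as in Chen-Yin [CY]. The exact formula, with its boundary terms, is not needed.
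- Subtracting radial derivatives is the cone splitting of Cheeger-Naber [CN]. Its combination with a lower bound for directional energies is taken from Naber-Valtorta [NV, §7]. The final covering is the classical one (see [Si, Chapter 3]).

Our contribution is to join these by two direct arguments. In Lemma 3.1, one recursion leads from small energy to a Lipschitz bound, with no blow-up and no intermediate Hölder estimate. In Lemma 3.4, the eigenvalue bound follows from the Poincaré and Cauchy-Schwarz inequalities. The related regularity theorems for almost symmetric maps in [CN] and [BL] are proved by compactness.

Besides standard facts on integration and Sobolev spaces, we use only the interior theory of the Laplacian (see [GT]), in the following form.

- **(L1)** $\|w\|_{W^{2,2}(B_{1/2})}\le C\big(\|\Delta w\|_{L^2(B_{3/4})}+\|w\|_{L^2(B_{3/4})}\big)$ for $w\in W^{2,2}(B_{3/4})$.
- **(L2)** Let $w\in L^1_{\rm loc}$ solve $\Delta w=\operatorname{div}F$. If $F\in L^p_{\rm loc}$ with $1<p<\infty$, then $w\in W^{1,p}_{\rm loc}$. If $F\in C^{l,\alpha}_{\rm loc}$ with $l\ge0$ and $0<\alpha<1$, then $w\in C^{l+1,\alpha}_{\rm loc}$.

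Section 2 contains the Caccioppoli inequality, and Section 3 the proof of Theorem A.

## 2. Caccioppoli's inequality

From now on $u$ is as in Theorem A, and $C,c$ denote positive constants depending only on $n$ and $k$. Minimality is preserved by translations, rotations and dilations of the domain. Differentiating $|u|^2=1$ twice gives
$$u\cdot\Delta u=-|\nabla u|^2,\qquad\text{so}\qquad|\nabla u|^2\le|\Delta u|. \tag{2.1}$$
For $B_r(x)\subset\Omega$, let $u_{x,r}$ be the mean of $u$ over $B_r(x)$, and set
$$E(x,r)=r^{-n}\int_{B_r(x)}\big(r^2|\nabla u|^2+r^4|\nabla^2u|^2\big),\qquad \omega(x,r)=r^{-n}\int_{B_r(x)}|u-u_{x,r}|^2 .$$

**Lemma 2.1** (Caccioppoli's inequality). *If $B_r(x)\subset\Omega$, then $E(x,r/2)\le C\omega(x,r)$. In particular, $E(x,r/2)\le C$.*

*Proof.* We may take $B_r(x)=B_1$. Write $\bar u=u_{0,1}$ and $\omega=\omega(0,1)$. For $\frac34\le t<s<1$, choose $\eta\in C_0^\infty(B_s)$ with $0\le\eta\le1$, $\eta=1$ on $B_t$, and $|\nabla^j\eta|\le C(s-t)^{-j}$ for $j\le3$. The map $v=u-\eta(u-\bar u)$ lies in $W^{2,2}\cap W^{1,4}$, satisfies $|v|\le1$, and is constant on $B_t$.

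For $a\in\mathbb R^{k+1}$ with $|a|\le\frac12$, the projection onto $S^k$ along rays from $a$ is
$$\Pi_a(p)=a+\Big(\sqrt{(a\cdot\xi)^2+1-|a|^2}-a\cdot\xi\Big)\xi,\qquad \xi=\frac{p-a}{|p-a|}.$$
It fixes $S^k$ pointwise, and $|\nabla^j\Pi_a(p)|\le C|p-a|^{-j}$ for $j=1,2$. Since $k+1>4$,
$$\int_{|a|\le1/2}|p-a|^{-4}\,da\le C\qquad\text{for }|p|\le1. \tag{2.2}$$
By Fubini's theorem, $(1+|\nabla^2v|^2+|\nabla v|^4)|v-a|^{-4}\in L^1(\Omega)$ for almost every $a$. For such $a$, the map $w_a=\Pi_a\circ v$ belongs to $W^{2,2}(\Omega,S^k)$, and
$$|\Delta w_a|^2\le C\big(|\Delta v|^2+|\nabla v|^4\big)|v-a|^{-4}.$$
To justify the chain rule here, replace $\Pi_a(p)$ by $\chi(|p-a|/\delta)\Pi_a(p)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. These smooth maps obey the same derivative bounds, so dominated convergence applies as $\delta\to0$.

Since $w_a=u$ off the support of $\eta$, minimality gives $\int_{B_s}|\Delta u|^2\le\int_{B_s}|\Delta w_a|^2$. We average over $a$ using (2.2), and then use (2.1) and $|u-\bar u|\le2$:
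$$\begin{aligned}\int_{B_s}|\Delta u|^2&\le C\int_{B_s\setminus B_t}\big(|\Delta v|^2+|\nabla v|^4\big)\\&\le C\int_{B_s\setminus B_t}|\Delta u|^2+C\int|\nabla\eta|^2|\nabla u|^2+\frac{C\omega}{(s-t)^4}.\end{aligned}$$
Integrating the identity $|\nabla u|^2=\frac12\Delta|u-\bar u|^2-(u-\bar u)\cdot\Delta u$ against $|\nabla\eta|^2$ gives
$$\int|\nabla\eta|^2|\nabla u|^2\le\int_{B_s\setminus B_t}|\Delta u|^2+\frac{C\omega}{(s-t)^4}.$$
Hence $f(t)=\int_{B_t}|\Delta u|^2$ satisfies $f(t)\le C_0\big(f(s)-f(t)+(s-t)^{-4}\omega\big)$, and so
$$f(t)\le\vartheta f(s)+(s-t)^{-4}\omega,\qquad\vartheta=\frac{C_0}{C_0+1}<1.$$
Fix $\tau\in(\vartheta^{1/4},1)$ and iterate along the radii $t_j=1-\tau^j/4$. Since $f$ is bounded,
$$f(3/4)\le C\omega\sum_{j\ge0}(\vartheta\tau^{-4})^j\le C\omega .$$
Now apply (L1) to $u-\bar u$. The last assertion holds because $|u|=1$. ∎

## 3. Proof of Theorem A

There are three steps before the final covering: (i) regularity where $E$ is small, (ii) a bound for the radial derivative, and (iii) a lower bound for the energy in five directions at a singular point.

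We first write the Euler-Lagrange equation as a second order system. For $p,q\in\mathbb R^{k+1}$ let $p\wedge q=pq^T-qp^T$, and put $J=\Delta u\wedge u\in L^2$. Then, in the sense of distributions,
$$\Delta u=Ju-|\nabla u|^2u,\qquad \Delta J=2\operatorname{div}(\Delta u\wedge\nabla u). \tag{3.1}$$
The first equation follows from (2.1). For the second, compare $u$ with $e^{s\phi M}u$, where $M$ is a constant antisymmetric matrix and $\phi\in C_0^\infty(\Omega)$. Differentiating the energy at $s=0$ gives
$$0=\int\Delta u\cdot\Delta(\phi Mu)=\int\Delta u\cdot M\Big(\Delta\phi\,u+2\sum_i\partial_i\phi\,\partial_iu\Big).$$
As $M$ and $\phi$ are arbitrary, this is the second equation.

**Lemma 3.1.** *There is $\epsilon_0=\epsilon_0(n,k)>0$ such that if $\overline{B_r(x)}\subset\Omega$ and $E(x,r)<\epsilon_0^2$, then $u$ is smooth near $x$.*

*Proof.* Take $B_r(x)=B_1$.

*A pointwise bound.* Let $R\in\{1,\frac34\}$, and let $w,F\in L^1(B_R)$ satisfy $\Delta w=\operatorname{div}F$. Then
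$$|w(z)|\le C\int_{B_R}|w|+C\int_{B_R}\frac{|F(y)|}{|z-y|^{n-1}}\,dy\qquad\text{for a.e. }z\in B_{R-1/4}. \tag{3.2}$$
Indeed, extend $F$ by zero and let $\Gamma$ be the fundamental solution of $\Delta$. The function $w-\sum_i\partial_i\Gamma*F_i$ is harmonic in $B_R$. By the mean value property it is bounded on $B_{R-1/4}$ by $C\|w\|_{L^1}+C\|F\|_{L^1}$. The last integral in (3.2) controls both $\|F\|_{L^1}$ and the convolution.

By (3.1), $|\Delta u|\le|J|+|\nabla u|^2$. Apply (3.2) to $J$ on $B_1$, and then to the equation $\Delta(\partial_iu)=\partial_i(\Delta u)$ on $B_{3/4}$. Since $\int_{\mathbb R^n}|z-\zeta|^{1-n}|\zeta-y|^{1-n}d\zeta=C|z-y|^{2-n}$, we obtain, for a.e. $z\in B_{1/2}$,
$$|\nabla u(z)|\le CE(0,1)^{1/2}+C\int_{B_1}\Big(\frac{|\nabla u|^2}{|z-y|^{n-1}}+\frac{|\nabla u||\Delta u|}{|z-y|^{n-2}}\Big)dy. \tag{3.3}$$

*The Lipschitz bound.* Put
$$r_j=2^{-j},\qquad a_j=r_j^{-1}E(0,r_j)^{1/2},\qquad b_j=r_j^{-n}\int_{B_{r_j}}|\nabla u| .$$
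For $j\ge1$, average (3.3) over $B_{r_j}$, using
$$r_j^{-n}\int_{B_{r_j}}|z-y|^{-\beta}dz\le C(r_j+|y|)^{-\beta},\qquad\beta=n-1,\ n-2.$$
Split the $y$-integral into the annuli $B_{r_i}\setminus B_{r_{i+1}}$, $i<j$, and the ball $B_{r_j}$. This gives
$$b_j\le Ca_0+C\sum_{i=0}^jr_i^{1-n}\int_{B_{r_i}}\big(|\nabla u|^2+r_i|\nabla u||\Delta u|\big)\le Ca_0+C\sum_{i=0}^j2^{-i}a_i^2 .$$
The same bound holds for $j=0$, since $b_0\le Ca_0$.

Next let $q=\frac{2n}{n+2}$. Lemma 2.1 and the inequalities of Sobolev-Poincaré, Hölder and Young give
$$a_{j+1}\le\frac C{r_j}\,\omega(0,r_j)^{1/2}\le C\Big(r_j^{-n}\int_{B_{r_j}}|\nabla u|^q\Big)^{1/q}\le Ca_j^{1-2/n}b_j^{2/n}\le\tfrac12a_j+Cb_j .$$
Hence, for some $K=K(n,k)\ge1$,
$$a_{j+1}\le\tfrac12a_j+Ka_0+K\sum_{i=0}^j2^{-i}a_i^2. \tag{3.4}$$
Choose $\epsilon_0=(32K^2)^{-1}$, and recall that $a_0<\epsilon_0$. If $a_i\le4Ka_0$ for all $i\le j$, then (3.4) gives
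$$a_{j+1}\le3Ka_0+32K^3a_0^2\le4Ka_0 .$$
By induction, $r_j^{-n}\int_{B_{r_j}}|\nabla u|^2\le a_j^2\le1$ for all $j$.

The hypotheses of the lemma remain true when the center of the ball is moved slightly. Lebesgue's differentiation theorem therefore shows that $\nabla u$ is bounded near $0$.

*Smoothness.* We work locally in this neighborhood and use (L2) and (3.1). Suppose $u\in W^{2,p}$ with $2\le p<\infty$. Since $\nabla u$ is bounded, $\Delta u\wedge\nabla u\in L^p$. Thus $J\in W^{1,p}$, hence $\Delta u\in W^{1,p}$, and $u\in W^{3,p}$. Starting from $p=2$, finitely many applications of Sobolev's embedding give $u\in C^{2,\alpha}$ for some $\alpha\in(0,1)$.

Likewise, if $u\in C^{l,\alpha}$ with $l\ge2$, then $J\in C^{l-1,\alpha}$, hence $\Delta u\in C^{l-1,\alpha}$, and $u\in C^{l+1,\alpha}$. So $u$ is smooth near $0$. ∎

Applying Lemma 3.1 on $B_{r/2}(x)$ and then Lemma 2.1, we get

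**Corollary 3.2.** *If $x\in\mathcal S(u)$ and $B_r(x)\subset\Omega$, then $\omega(x,r)\ge c$.*

For the second step, define
$$D(x,r)=\int_{B_r(x)}\frac{|(y-x)\cdot\nabla u(y)|^2}{|y-x|^n}\,dy .$$

**Lemma 3.3.** *If $B_{2r}(x)\subset\Omega$, then $D(x,r)\le C$. Consequently $\lim_{r\to0}D(x,r)=0$ for every $x\in\Omega$.*

*Proof.* Take $x=0$ and $r=1$. Put $m=n-4$ and $U(t,\sigma)=u(e^t\sigma)$ for $t<0$, $\sigma\in S^{n-1}$. Primes denote $t$-derivatives, and integrals are taken with respect to $dt\,d\sigma$. Then $D(0,1)=\int|U'|^2$, and the hessian energy of $u$ on $B_1$ equals
$$\int e^{mt}|LU|^2,\qquad LU=U''+(m+2)U'+\Delta_\sigma U .$$
By Lemma 2.1, $E(0,e^t)\le C$ for $t\le0$, so
$$\|U\|_{W^{2,2}((t-1,t)\times S^{n-1})}\le C\qquad\text{for all }t\le0. \tag{3.5}$$

For $\phi\in C_0^\infty((-\infty,0))$ and small $|s|$, the map $U_s(t,\sigma)=U(t+s\phi(t),\sigma)$ defines a competitor for $u$. We have
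$$LU_s=(1+s\phi')^2U''+\big(s\phi''+(m+2)(1+s\phi')\big)U'+\Delta_\sigma U,$$
with the derivatives of $U$ evaluated at $t+s\phi(t)$. Take $t+s\phi(t)$ as the new variable in the energy integral. Then $s$ occurs only in smooth coefficients, and differentiation at $s=0$ gives
$$\int e^{mt}\Big\{2LU\cdot\big(2\phi'U''+(\phi''+(m+2)\phi')U'\big)-(\phi'+m\phi)|LU|^2\Big\}=0 .$$
With $\phi=e^{-mt}\psi$, this reads
$$4m\int\psi\,LU\cdot(U''+U')=\int\Big\{2LU\cdot\big(2\psi'U''+(\psi''+(2-m)\psi')U'\big)-\psi'|LU|^2\Big\}. \tag{3.6}$$
Integration by parts, first for smooth $U$ and then by density in $W^{2,2}$, also gives
$$\begin{aligned}\int\psi\,LU\cdot(U''+U')={}&\int\psi\big(|U''|^2+|\nabla_\sigma U'|^2+(m+2)|U'|^2\big)\\&+\int\psi'\Big(\nabla_\sigma U\cdot\nabla_\sigma U'+\tfrac12|\nabla_\sigma U|^2-\tfrac{m+3}2|U'|^2\Big).\end{aligned} \tag{3.7}$$

For $T>1$, choose $\psi\in C_0^\infty((-T-1,0))$ with $\psi\ge0$, $\psi=1$ on $[-T,-1]$, and $|\psi'|+|\psi''|\le C$. The derivatives of $\psi$ are supported in two unit intervals. By (3.5), every term of (3.6) and (3.7) that contains them is bounded independently of $T$. Since $m>0$, it follows that $\int\psi|U'|^2\le C$.

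Let $T\to\infty$ and use (3.5) on $(-1,0)$ to obtain $D(0,1)\le C$. The second assertion follows by dominated convergence. ∎

The third step accounts for the number five. If $u$ were almost independent of $n-4$ variables, it would be close to a $W^{1,4}$ function of four variables. Such a function can oscillate by a definite amount on only a bounded number of scales, whereas Corollary 3.2 holds on every scale.

**Lemma 3.4.** *If $x\in\mathcal S(u)$ and $B_{2r}(x)\subset\Omega$, then there is a linear subspace $V\subset\mathbb R^n$ of dimension $n-5$ such that*
$$\operatorname{dist}(h,V)^2\le Cr^{2-n}\int_{B_r(x)}|h\cdot\nabla u|^2\qquad\text{for all }h\in\mathbb R^n .$$

*Proof.* Take $x=0$ and $r=1$, and rotate the coordinates so that
$$\int_{B_1}|h\cdot\nabla u|^2=\sum_{i=1}^n\lambda_ih_i^2,\qquad\lambda_1\ge\dots\ge\lambda_n\ge0 .$$
It suffices to show that $\lambda_5\ge c$, for then we can take $V=\{h_1=\dots=h_5=0\}$.

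Write $y=(y',y'')\in\mathbb R^4\times\mathbb R^{n-4}$, and let $Z=B^4_{1/2}\times B^{n-4}_{1/2}$, so that $B_{1/2}\subset Z\subset B_1$. Let $v(y')$ be the mean of $u(y',\cdot)$ over $B^{n-4}_{1/2}$. Poincaré's inequality in $y''$ gives
$$\int_Z|u-v|^2\le C(\lambda_5+\dots+\lambda_n)\le C\lambda_5 .$$
Jensen's inequality, (2.1) and Lemma 2.1 give
$$\int_{B^4_{1/2}}|\nabla v|^4\,dy'\le C\int_{B_1}|\Delta u|^2\le C. \tag{3.8}$$
For $0<\rho\le\frac12$, let $v_\rho$ be the mean of $v$ over $B^4_\rho$. By Corollary 3.2 and Poincaré's inequality in $y'$,
$$c\le\omega(0,\rho)\le\rho^{-n}\int_{B_\rho}|u-v_\rho|^2\le C\rho^{-n}\lambda_5+C\rho^{-2}\int_{B^4_\rho}|\nabla v|^2\,dy' .$$
Let $T\ge1$ and $\delta=\frac12e^{-T}$, and integrate against $d\rho/\rho$ over $(\delta,\frac12)$:
$$cT\le Ce^{nT}\lambda_5+C\int_{B^4_{1/2}}\frac{|\nabla v|^2}{\max(|y'|,\delta)^2}\,dy'\le Ce^{nT}\lambda_5+C\sqrt T .$$
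The last step uses the Cauchy-Schwarz inequality, (3.8), and $\int_{B^4_{1/2}}\max(|y'|,\delta)^{-4}dy'\le CT$. Fixing $T=T(n,k)$ so large that $C\sqrt T\le cT/2$, we obtain the lower bound for $\lambda_5$. ∎

*Proof of Theorem A.* Let $x\in\mathcal S(u)$ and $B_{2r}(x)\subset\Omega$, and let $V$ be given by Lemma 3.4. Suppose that $B_r(x)\subset B_R(z)\subset\Omega$. Since
$$(z-x)\cdot\nabla u(y)=(y-x)\cdot\nabla u(y)-(y-z)\cdot\nabla u(y),$$
Lemma 3.4 with $h=z-x$ yields
$$\operatorname{dist}(z,x+V)^2\le Cr^2\Big(D(x,r)+(R/r)^nD(z,R)\Big). \tag{3.9}$$
Note that $V$ does not depend on $z$.

*The case $n=5$.* Here $V=\{0\}$. Fix $z\in\Omega$, and let $x\in\mathcal S(u)$ satisfy $0<d=|x-z|<\frac12\operatorname{dist}(z,\partial\Omega)$. Use (3.9) with $R=2d$ and $r=\theta d$, where $0<\theta\le\frac12$. Since $D(x,r)\le C$ by Lemma 3.3,
$$1\le C\theta^2+C\theta^{-3}D(z,2d).$$
Choosing $\theta$ with $C\theta^2\le\frac12$ gives $D(z,2d)\ge c$. By Lemma 3.3 this fails for all sufficiently small $d$. Hence $z$ is not an accumulation point of $\mathcal S(u)$.

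*The case $n\ge6$.* Fix $s>n-5$, and let $\theta\in(0,\frac12)$ be chosen below. By Lemma 3.3, $\mathcal S(u)$ is the union of the sets
$$\mathcal S_j=\{x\in\mathcal S(u):\ B_{2/j}(x)\subset\Omega,\ D(x,2/j)\le\theta^2\},\qquad j\ge1 .$$
Let $X\subset\mathcal S_j$ be nonempty with $\operatorname{diam}X\le r$, where $0<r\le1/j$, and pick $x\in X$. By (3.9) with $R=2r$, every $z\in X$ lies within distance $C\theta r$ of the $(n-5)$-plane $x+V$. Using a grid of cubes aligned with $V$, we can therefore split $X$ into at most $C_1\theta^{5-n}$ subsets of diameter at most $\theta r$, where $C_1=C_1(n,k)$. Now fix $\theta$ so that
$$C_1\theta^{s+5-n}\le\tfrac12 .$$
After $l$ successive splittings, $X$ is covered by at most $(C_1\theta^{5-n})^l$ sets of diameter at most $\theta^lr$. The $s$-th powers of these diameters sum to at most $2^{-l}r^s$, so $\mathcal H^s(X)=0$.

Each $\mathcal S_j$ is a finite union of such sets $X$. Thus $\mathcal H^s(\mathcal S(u))=0$ for every $s>n-5$, that is, $\dim_{\mathcal H}\mathcal S(u)\le n-5$. ∎
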